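\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier coefficients determining a polygon]
{On the number of Fourier coefficients determining a polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier coefficients, polygons, Prony's problem, roots of unity}
\subjclass[2020]{Primary 42B05; Secondary 52B11, 11R18, 94A20}

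\begin{abstract}
For every $N$ there is a set of $O(N)$ integer frequencies, depending on $N$
alone, such that each polygon in $[0,1)^2$ with at most $N$ vertices is
determined by its Fourier coefficients at these frequencies. The polygon need
not be convex or connected, and its slopes are arbitrary. This order is optimal.
It improves the bound $O(N^3\log N)$ of Kolountzakis and Spyridakis and solves
a problem raised by them.

We also show that in any dimension $d$, a complex linear combination of $N$
simplices is determined by $O(N\log^{d-1}N)$ coefficients chosen in advance.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

The recovery of an object with finitely many parameters from a few of its
Fourier coefficients goes back to G.~de~Prony, whose method of 1795 finds $N$
point masses on the circle from $2N$ consecutive coefficients. For sets,
D.~Courtney \cite{Cou} proved that a union of at most $N$ arcs of the circle is
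determined by its coefficients of orders $0,1,\dots,N$. In both cases the
frequencies are fixed before the object is seen, and their number is
proportional to the number of parameters.

Less is known in several variables. For $N$ point masses on the $d$-dimensional
torus one can use a hyperbolic cross with $O(N\log^{d-1}N)$ elements, see
\cite{Sau,DKP}. The vertices of a plane polygon can be found from $O(N)$
harmonic moments \cite{MVKW}, but even all such moments together need not
determine a non-convex polygon \cite{SB}. The method of \cite{WP} recovers a
polygon from samples of its Fourier transform, some of which are chosen after
the others have been read.

By a \emph{polygon} we mean a finite union of closed non-degenerate triangles.
Its \emph{vertices} are the boundary points near which it does not coincide with
a half-plane. For an integrable function $f$ with compact support in $\bR^d$ put
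\[
\widehat f(k)=\int f(x)e^{-2\pi i k\cdot x}\,dx .
\]
We identify a polygon $P$ with its characteristic function $\chi_P$, and we
identify functions which agree almost everywhere. A set $A\subset\bZ^d$
\emph{determines} a class of functions supported in $[0,1)^d$ if the map
$f\mapsto\widehat f|_A$ is injective on this class. The following example shows
that the most natural sets of frequencies cannot have linear size.

\begin{example}\label{ex:grid}
Let $u$ be the $1$-periodic function equal to
$\chi_{[0,1/4]}-\chi_{[1/2,3/4]}$ on $[0,1)$. For positive integers $a,b$, the
restriction of $u(ax)u(by)$ to $[0,1)^2$ is the difference of two polygons, each
with $8ab$ vertices. Its Fourier coefficient at $k$ vanishes unless $k_1$ and
$k_2$ are non-zero multiples of $a$ and $b$, respectively. Suppose that
$A\subset\bZ_{\ge0}^2$ is closed under decreasing the coordinates and determines
the polygons with at most $N$ vertices. Then $A$ contains all such pairs $(a,b)$
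with $8ab\le N$, and their number has order $N\log N$.
\end{example}

M.~Kolountzakis and E.~Spyridakis \cite{KS} proved that the polygons with at
most $N$ vertices and at most $s$ different slopes are determined by a set of
size $O(s^2N\log N)$. For arbitrary polygons this gives $O(N^3\log N)$, which is
the best bound we know of in the literature. In the closing remark of \cite{KS}
they point out that this is far above the number of parameters, and they raise
the problem of reducing it.

\begin{problem}\label{prob:main}
Find the order of growth of $\tau(N)$, the least size of a set $A\subset\bZ^2$
which determines the polygons in $[0,1)^2$ with at most $N$ vertices.
\end{problem}

Since we have to subtract one polygon from another, it is convenient to allow
signs from the start.

\begin{definition}
A \emph{polytopal function with $N$ terms} is a sum
\begin{equation}\label{eq:f}
f=\sum_{j=1}^N a_j\chi_{\Delta_j},\qquad a_j\in\bC,
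\end{equation}
where the $\Delta_j\subset[0,1)^d$ are closed $d$-simplices, which may overlap.
We call $f$ \emph{integral of weight at most $W$} if it has such a
representation with $a_j\in\bZ$ and $\sum|a_j|\le W$.
\end{definition}

A polygon with $N$ vertices has a triangulation on these vertices, with fewer
than $2N$ triangles. It is therefore integral of weight at most $2N$.

We work with an expansion of $\widehat f$ over the vertices, in which the
rational coefficients are put in a normal form. Let $\bG=(\bC^*)^d$, and let
$\Sigma=\bC^{d(d-1)/2}$ be the space of arrays $\sigma=(\sigma_{ij})_{i<j}$.
Write $z^k=z_1^{k_1}\cdots z_d^{k_d}$ for $z\in\bG$ and $k\in\bZ^d$, and set
\[
R_\sigma(k)=\prod_{i=1}^d\Bigl(k_i+\sum_{j>i}\sigma_{ij}k_j\Bigr)^{-1}.
\]
In the plane, $R_\sigma(k)=1/\bigl((k_1+\sigma k_2)k_2\bigr)$, and $\sigma$ plays
the role of a slope. For any finitely supported function $c$, we denote by
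$\|c\|$ the sum of the absolute values of its values.

\begin{definition}
A \emph{chain} is a finitely supported function $c:\Sigma\times\bG\to\bC$. A
frequency $k\in\bZ^d$ is \emph{regular} for $c$ if $R_\sigma(k)$ is finite for
all $(\sigma,z)\in\supp c$. It \emph{detects} $c$ if it is regular for $c$ and
\[
F_c(k):=\sum_{(\sigma,z)\in\supp c}c(\sigma,z)R_\sigma(k)z^k\neq0 .
\]
A set of frequencies detects $c$ if one of its elements does.
\end{definition}

\begin{proposition}\label{pr:vertex}
The rational functions $R_\sigma$, $\sigma\in\Sigma$, are linearly independent.
For each non-zero $f$ of the form \eqref{eq:f} there is a non-zero chain $c$,
with $|\supp c|\le(d+1)!\,N$, such that
\[
(2\pi i)^d\,\widehat f(k)=F_c(k)\qquad\text{for all $k\in\bZ^d$ regular for $c$.}
\]
If $d=2$ and all $a_j$ are integers, then $c$ can be taken integer-valued, with
$\|c\|\le6\sum|a_j|$.
\end{proposition}

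Let $U\subset\bC^*$ be the group of all roots of unity, and let $U_M$ be the
group of $M$-th roots of unity. The cancellation in Example~\ref{ex:grid} comes
from points of $\bG$ whose ratios lie in $U^d$. The next notion isolates this
effect.

\begin{definition}\label{def:live}
A point $b\in\bZ^d$ is \emph{live} for a chain $c$ if
\[
\sum_{\zeta\in U^d}c(\sigma,w\zeta)\,\zeta^b\neq0
\qquad\text{for some }(\sigma,w)\in\Sigma\times\bG .
\]
A \emph{family of chains} is a complex quasi-affine variety $X$, possibly
reducible, together with finitely many regular maps
$(a_j,\sigma_j,z_j):X\to\bC\times\Sigma\times\bG$. Its members are the chains
$c_x=\sum_j a_j(x)\,\delta_{(\sigma_j(x),z_j(x))}$, $x\in X$.
\end{definition}

A live point need not detect the chain. However, each live point can be traded
for a frequency which removes one parameter.

\begin{proposition}\label{pr:lift}
Let a finite set $B\subset\bZ_{>0}^d$ and finitely many families of chains be
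given. Then there is a set $A\subset\bZ_{>0}^d$, with $|A|\le|B|$, having the
following property. If $X$ is one of the families, $x\in X$, and more than
$\dim X$ points of $B$ are live for $c_x$, then $A$ detects $c_x$.
\end{proposition}

For a finitely supported function $g$ on $U^d$, write
$S_g(b)=\sum_\zeta g(\zeta)\zeta^b$. The logarithm in Example~\ref{ex:grid} is
avoided by means of an arithmetic fact: a sublinear number of power sums
suffices to test an integer combination of roots of unity.

\begin{proposition}\label{pr:roots}
There are sets $T(m)\subset\bZ_{>0}$, $m\ge1$, of size
$O\bigl(m/\log^2(2m)\bigr)$, such that every non-zero $g:U\to\bZ$ with
$\|g\|\le m$ satisfies $S_g(t)\ne0$ for some $t\in T(m)$.
\end{proposition}

We can now state our results. The first one solves Problem~\ref{prob:main}.

\begin{theorem}\label{th:plane}
There is an absolute constant $C$ such that
\[
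N\le\tau(N)\le CN\qquad\text{for all }N\ge3 .
\]
More generally, the integral polytopal functions in $[0,1)^2$ of weight at most
$N$ are determined by a set of at most $CN$ frequencies.
\end{theorem}

The upper bound is a consequence of the following statement about chains.

\begin{theorem}\label{th:chains}
Let $d=2$. For each integer $L\ge1$ there is a set $A\subset\bZ_{>0}^2$ of size
$O(L)$ which detects every non-zero integer-valued chain $c$ with $\|c\|\le L$.
\end{theorem}

\begin{corollary}\label{cor:points}
For each $N$ there is a set $A\subset\bZ_{\ge0}^2$ of size $O(N)$ such that the
power sums $\sum_{j=1}^Nx_j^{k_1}y_j^{k_2}$, $k\in A$, determine every multiset
of $N$ points $(x_j,y_j)\in\bC^2$. In particular, $N$ unit masses on the
two-dimensional torus are determined by $O(N)$ Fourier coefficients chosen in
advance.
\end{corollary}

The earlier bound for such a separating set of power sums was $O(N\log N)$, due
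to F.~Reimers \cite{Rei}; for the torus see \cite{DKP}.

Our last result allows arbitrary coefficients and arbitrary dimension. For $d=2$
it removes the factor $s^2$ from the bound of \cite{KS}, which was also proved
for complex coefficients.

\begin{theorem}\label{th:space}
For all $d\ge1$ and $N\ge2$, the polytopal functions in $[0,1)^d$ with at most
$N$ terms are determined by a set of at most $C_dN\log^{d-1}N$ frequencies,
where $C_d$ depends only on $d$.
\end{theorem}

\begin{remark}
As in \cite{KS}, these are uniqueness statements for exact data, and no
efficient reconstruction procedure is claimed. Unlike the sets of \cite{KS},
ours are produced by a finite sequence of choices, and we give no bound for the
size of their elements.
\end{remark}

\begin{remark}
Several ingredients are known. Proposition~\ref{pr:vertex} is a rearrangement of
the classical vertex formula, see \cite{Bri}, which is also the starting point
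of \cite{KS}. Splitting an exponential sum into fibres over one coordinate, as
in Lemmas~\ref{lm:rows} and~\ref{lm:cross} below, is the argument behind the
hyperbolic cross, cf.\ \cite{DKP,KS}. Choosing tests which lower the dimension
of a variety one step at a time is a standard device for separating invariants
and for identity testing, cf.\ \cite{HS}.
\end{remark}

\section{Proofs}\label{s2}

We repeatedly use the following consequence of the Vandermonde determinant.
\begin{itemize}
\item[(V)] If $\eta_1,\dots,\eta_h\in\bC^*$ are distinct and
$\alpha_1,\dots,\alpha_h$ are not all zero, then $j\mapsto\sum\alpha_i\eta_i^j$
does not vanish at $h$ consecutive integers.
\end{itemize}
For $z\in\bG$ and an integer $M$, the power $z^M\in\bG$ is taken coordinatewise.

\begin{proof}[Proof of Proposition~\ref{pr:vertex}]
Regard a linear relation among the $R_\sigma$ as an identity in $k_1$ over the
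field $\bC(k_2,\dots,k_d)$. Each $R_\sigma$ has a single simple pole, whose
position determines the first row of $\sigma$. The residue at a given pole is a
relation of the same kind in $d-1$ variables. Independence follows by induction
on $d$.

For a simplex $\Delta$ with vertices $v_0,\dots,v_d$ and generic $k\in\bR^d$,
the vertex formula reads
\[
(2\pi i)^d\,\widehat{\chi_\Delta}(k)=d!\operatorname{vol}(\Delta)
\sum_{j=0}^d\frac{e^{-2\pi ik\cdot v_j}}{\prod_{l\ne j}k\cdot(v_l-v_j)} .
\]
The reciprocal of a product of $d$ independent linear forms is a linear
combination of at most $d!$ functions $R_\sigma$. Indeed, its partial fraction
expansion in $k_1$ has at most $d$ terms. Each term is the reciprocal of a form
$k_1+\sum_{j>1}\sigma_{1j}k_j$, multiplied by the reciprocal of a product of
$d-1$ independent forms in $k_2,\dots,k_d$, so induction applies.

Collecting equal terms, we obtain for generic $k\in\bR^d$ an identity
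\begin{equation}\label{eq:vertex}
(2\pi i)^d\,\widehat f(k)=\sum_{(\sigma,v)}
\gamma(\sigma,v)R_\sigma(k)e^{-2\pi ik\cdot v},
\end{equation}
where the sum runs over at most $(d+1)!\,N$ distinct pairs with
$\gamma(\sigma,v)\neq0$. The sum is non-empty because $f\neq0$. By continuity,
\eqref{eq:vertex} holds wherever all the $R_\sigma$ occurring in it are finite.
The map $v\mapsto z=(e^{-2\pi iv_1},\dots,e^{-2\pi iv_d})$ is injective on
$[0,1)^d$, so it turns $\gamma$ into the required chain.

Finally, let $\Delta$ be a triangle in the plane. The distribution
$\partial_y\chi_\Delta$ is the sum of the measures $\pm dx$ on the non-vertical
sides, with the plus sign on the lower sides. Let such a side have slope
$\sigma$, left end $v$ and right end $v'$. Integrating along the sides, we get
\[
(2\pi i)^2\,\widehat{\chi_\Delta}(k)=\sum_{\text{non-vertical sides}}
\pm R_\sigma(k)\bigl(e^{-2\pi ik\cdot v}-e^{-2\pi ik\cdot v'}\bigr).
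\]
This has at most six terms, all with coefficients $\pm1$. Using it to form
\eqref{eq:vertex} gives the last assertion.
\end{proof}

To prove Proposition~\ref{pr:lift}, we clear denominators. For a family $X$ and
$k\in\bZ^d$, put
\[
\Pi_k(x)=\prod_j\frac1{R_{\sigma_j(x)}(k)},\qquad
\Phi_k(x)=\Pi_k(x)^2\sum_ja_j(x)R_{\sigma_j(x)}(k)\,z_j(x)^k .
\]
After cancellation, $\Phi_k$ is a regular function on $X$ which is still
divisible by $\Pi_k$. Hence $\Phi_k(x)\ne0$ implies that $k$ detects $c_x$.

\begin{lemma}\label{lm:one}
Let $x_1,\dots,x_p$ be points of some families, and let $b\in\bZ_{>0}^d$ be live
for all the chains $c_{x_1},\dots,c_{x_p}$. Then there is $k\in\bZ_{>0}^d$ such
that $\Phi_k(x_i)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\bG$ be the group generated by all the $z_j(x_i)$, and let $M$
be the order of its torsion subgroup. Then $\Gamma'=\{z^M:z\in\Gamma\}$ is free
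abelian of finite rank. Two elements of $\Gamma$ have the same $M$-th power
exactly when their ratio lies in $U^d$.

We look for $k$ of the form $b+Ml$ with $l\in\bZ_{\ge0}^d$. For $x=x_i$ we have
\[
\Phi_{b+Ml}(x)=\sum_{\gamma\in\Gamma'}P_\gamma(l)\,\gamma^l,
\]
where
\[
P_\gamma(l)=\Pi_{b+Ml}(x)^2\sum_\sigma
\Bigl(\sum_{z\in\Gamma,\ z^M=\gamma}c_x(\sigma,z)z^b\Bigr)R_\sigma(b+Ml)
\]
is a polynomial in $l$. Since $b$ is live, the sum in parentheses is non-zero
for some $\gamma$ and $\sigma$. The $R_\sigma$ are linearly independent, so
$P_\gamma\ne0$ for this $\gamma$.

Thus each $x_i$ gives a non-zero element of the group ring of $\Gamma'$ over
$\bC[l_1,\dots,l_d]$. This ring is a ring of Laurent polynomials and has no zero
divisors. Therefore $\prod_i\Phi_{b+Ml}(x_i)$ is an exponential polynomial in
$l$ with a non-zero coefficient. The functions $l^\alpha\gamma^l$ are linearly
independent on $\bZ_{\ge0}^d$, so the product is non-zero for some $l$.
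\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lift}]
Write $B=\{b_1,\dots,b_p\}$. We construct frequencies $k^{(i)}$ and finite
collections $\mathcal Y_i$ of irreducible closed subvarieties of the given
families. Let $\mathcal Y_0$ consist of the irreducible components of the
families.

Suppose that $\mathcal Y_{i-1}$ is defined. In each $Y\in\mathcal Y_{i-1}$,
choose a point $y$ such that $b_i$ is live for $c_y$, whenever such a point
exists. By Lemma~\ref{lm:one} there is $k^{(i)}\in\bZ_{>0}^d$ such that
$\Phi_{k^{(i)}}$ vanishes at none of the chosen points. Let $\mathcal Y_i$
consist of all members $Y$ of $\mathcal Y_{i-1}$ and all irreducible components
of the sets $Y\cap\{\Phi_{k^{(i)}}=0\}$. Finally, put
$A=\{k^{(1)},\dots,k^{(p)}\}$.

Assume that $x\in X$ and that $A$ does not detect $c_x$. Then
$\Phi_{k^{(i)}}(x)=0$ for every $i$. We define varieties $Y_i\in\mathcal Y_i$
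containing $x$, starting from a component $Y_0$ of $X$. If $b_i$ is not live for
$c_x$, put $Y_i=Y_{i-1}$. If it is live, then a point was chosen in $Y_{i-1}$ at
step $i$, because $x$ itself was a candidate. So $\Phi_{k^{(i)}}$ does not
vanish identically on $Y_{i-1}$. In this case let $Y_i$ be a component of
$Y_{i-1}\cap\{\Phi_{k^{(i)}}=0\}$ through $x$; then $\dim Y_i<\dim Y_{i-1}$.
Since $Y_p$ is non-empty, at most $\dim X$ points of $B$ are live for $c_x$.
\end{proof}

We turn to Proposition~\ref{pr:roots}. For a finitely supported $g:U\to\bZ$, let
$E_g(t)$ be the mean of $|\beta|^2$ over the Galois conjugates $\beta$ of
$S_g(t)$. Thus $E_g(t)>0$ if and only if $S_g(t)\ne0$. The next two lemmas say
that $E_g$ is large at the first place where it is non-zero, and that it changes
little on average when its argument is multiplied by large primes.

\begin{lemma}\label{lm:first}
Let $g\ne0$, and let $t$ be the least positive integer with $S_g(t)\ne0$. Then
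$t\le\|g\|$ and $E_g(t)\ge t^2$.
\end{lemma}

\begin{proof}
The existence of $t$ and the first inequality follow from (V). The power series
\[
\prod_\zeta(1-\zeta u)^{-g(\zeta)}
=\exp\Bigl(\sum_{j\ge1}\frac{S_g(j)}{j}u^j\Bigr)
=1+\frac{S_g(t)}{t}u^t+\cdots
\]
has algebraic integers as coefficients. So $S_g(t)/t$ is a non-zero algebraic
integer, and the product of the absolute values of its conjugates is at least
$1$. The inequality between the arithmetic and geometric means now gives
$E_g(t)/t^2\ge1$.
\end{proof}

\begin{lemma}\label{lm:stable}
Let $y$ be a positive integer, and let $s_1,\dots,s_r$ be pairwise coprime
positive integers all of whose prime factors exceed $y$. Then for every $t$,
\[
\Bigl|\frac1r\sum_{i=1}^rE_g(ts_i)-E_g(t)\Bigr|
\le\Bigl(\frac1r+\frac2y\Bigr)\|g\|^2 .
\]
\end{lemma}

\begin{proof}
The mean of the conjugates of a root of unity $\theta$ of order $n$ is
$\kappa(\theta)=\mu(n)/\varphi(n)$, where $\mu$ and $\varphi$ are the functions
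of M\"obius and Euler. As $g$ is integer-valued,
\[
E_g(t)=\sum_{\zeta,\eta}g(\zeta)g(\eta)\,\kappa\bigl((\zeta/\eta)^t\bigr).
\]
It therefore suffices to show, for every $\theta\in U$, that
\[
\Bigl|\frac1r\sum_i\kappa(\theta^{s_i})-\kappa(\theta)\Bigr|\le\frac1r+\frac2y .
\]
If the order $n$ of $\theta$ has no prime factor above $y$, then each
$\theta^{s_i}$ has order $n$, and the left side is zero. Otherwise fix a prime
$p>y$ dividing $n$. Then $|\kappa(\theta)|\le1/(p-1)\le1/y$. At most one $s_i$
is divisible by $p$, and for it we use $|\kappa|\le1$. For every other $i$ the
order of $\theta^{s_i}$ is divisible by $p$, so $|\kappa(\theta^{s_i})|\le1/y$.
The estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:roots}]
For $m$ below any fixed bound we may take $T(m)=\{1,\dots,m\}$, by (V). Let $m$
be large. Put $r=\lceil\log^4m\rceil$, choose a prime $q$ between $\log^7m$ and
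$2\log^7m$, and put $y=q^2$. Then $r\le q$ and $2r\le y\le m$. The set $T(m)$
will be the union of three parts.

The part $T_1$ consists of the positive integers $t\le m\sqrt{2/r}$. Clearly
$|T_1|=O(m/\log^2m)$.

The part $T_2$ consists of the positive integers $t\le m$ with no prime factor
above $y$. Uniformly for $m\ge y\ge2$, the number of such integers is
$O\bigl(m\exp(-\log m/(2\log y))\bigr)$, see \cite[Theorem~III.5.1]{Ten}. Since
$\log y=O(\log\log m)$, we have $|T_2|=O(m/\log^2m)$.

To define $T_3$, list the primes above $y$ in increasing order, and cut the list
into consecutive groups $G_1,G_2,\dots$ of $y$ primes each. Every prime in $G_j$
exceeds $jy$. Identify each $G_j$ with the affine plane $\bF_q^2$ in any way,
and fix $r$ directions in this plane. Call the product of the primes on a line
having one of these directions a \emph{block} of $G_j$. Each group has $rq$
blocks. Let $T_3$ consist of all products $u\beta$, where $\beta$ is a block of
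some $G_j$ and $u$ is an integer with $1\le u\le m/(jy)$. Then
\[
|T_3|\le\sum_{j\le m}rq\,\frac m{jy}\le\frac rq\,m\,(1+\log m)=O(m/\log^2m).
\]

Now let $g\neq0$ with $\|g\|\le m$, and take $t\le m$ from
Lemma~\ref{lm:first}. If $t\in T_1\cup T_2$, we are done. Otherwise
$t^2>2m^2/r$, and $t=up$ for a prime $p$ in some $G_j$. Note that
$u\le m/(jy)$. The $r$ lines through $p$ give blocks $ps_1,\dots,ps_r$. These
lines meet only at $p$, so the $s_i$ are pairwise coprime, and their prime
factors exceed $y$. All the numbers $ts_i=u\cdot ps_i$ belong to $T_3$. By
Lemmas~\ref{lm:first} and~\ref{lm:stable},
\[
\frac1r\sum_iE_g(ts_i)\ge t^2-\frac{2m^2}r>0 .
\]
Hence $S_g(ts_i)\ne0$ for some $i$.
\end{proof}

For Theorem~\ref{th:chains} we use the set
\begin{equation}\label{eq:B}
B=\bigcup_{a\ge0,\ 2^a<2L}T(2^a)\times\{j\in\bZ:1\le j\le8L/2^a\}.
\end{equation}
By Proposition~\ref{pr:roots}, its size is
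$O\bigl(L\sum_a(a+1)^{-2}\bigr)=O(L)$.

\begin{lemma}\label{lm:rows}
Let $n$ be a positive integer, and let $g:U^2\to\bZ$ be non-zero with
$\|g\|\le L/n$. Then the set \eqref{eq:B} contains $4n$ pairwise non-parallel
vectors $b$ with $S_g(b)\neq0$.
\end{lemma}

\begin{proof}
Let $h$ be the number of $\eta\in U$ for which the fibre
$g_\eta=g(\cdot,\eta)$ is non-zero. Let $m$ be the least norm of a non-zero
fibre, so that $hm\le L/n$. Choose $a$ with $m\le2^a<2m$. By
Proposition~\ref{pr:roots}, applied to a fibre of norm $m$, there is
$t\in T(2^a)$ for which
\[
S_g(t,j)=\sum_\eta S_{g_\eta}(t)\,\eta^j
\]
has a non-zero coefficient. By (V), it is non-zero for at least $4n$ values of
$j$ in $\{1,\dots,4nh\}$. Since $4nh\le4L/m<8L/2^a$, the corresponding vectors
$(t,j)$ lie in $B$. They have the same non-zero first coordinate, so no two of
them are parallel.
\end{proof}

We also need the theorem of H.~B.~Mann \cite{Man}. It states that if
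$\sum_{i=1}^p a_i\theta_i=0$, with non-zero rational $a_i$ and $\theta_i\in U$,
and if no non-empty proper subsum vanishes, then the order of every ratio
$\theta_i/\theta_j$ divides the product of the primes not exceeding $p$.

\begin{proof}[Proof of Theorem~\ref{th:chains}]
Take $B$ from \eqref{eq:B}. Let $D$ be the product of the numbers
$|\det(b,b')|$ over all non-parallel pairs $b,b'\in B$, and put $M_i=L!\,D^i$
for $0\le i\le L$.

For each $i\le L$, each $1\le n\le L$, and each choice of functions
$g_1,\dots,g_n:U_{M_i}^2\to\bZ$ of norm at most $L$, consider the family
\begin{equation}\label{eq:family}
\sum_{\nu=1}^n\ \sum_{\zeta\in U_{M_i}^2}
g_\nu(\zeta)\,\delta_{(\sigma_\nu,\,w_\nu\zeta)},
\qquad(\sigma_\nu,w_\nu)_{\nu=1}^n\in(\bC\times\bG)^n .
\end{equation}
It has dimension $3n$. There are finitely many such families. Let $A$ be the set
which Proposition~\ref{pr:lift} provides for them and for $B$; then $|A|=O(L)$.

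Let $c\ne0$ be an integer-valued chain with $\|c\|\le L$. Call two points
$(\sigma,z)$ and $(\sigma',z')$ of $\supp c$ \emph{$i$-equivalent} if
$\sigma=\sigma'$ and $z/z'\in U_{M_i}^2$. As $i$ runs from $0$ to $L$, we obtain
$L+1$ successively coarser partitions of a set with at most $L$ elements. Hence
for some $i<L$ the $i$-th and $(i+1)$-st partitions coincide. Put $M=M_i$, and
let $n$ be the number of classes of this partition.

Choose a point $(\sigma_\nu,w_\nu)$ in the $\nu$-th class, and put
$g_\nu(\zeta)=c(\sigma_\nu,w_\nu\zeta)$ for $\zeta\in U_M^2$ and $g_\nu=0$
elsewhere on $U^2$. This exhibits $c$ as a member of a family
\eqref{eq:family} of dimension $3n$. It remains to find more than $3n$ live
points in $B$.

Number the classes so that $\|g_1\|\le L/n$. Lemma~\ref{lm:rows} gives $4n$
pairwise non-parallel vectors $b\in B$ with $S_{g_1}(b)\ne0$. Suppose that one
of them is not live for $c$. Then
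\[
\sum_{\zeta\in U^2}c(\sigma_1,w_1\zeta)\,\zeta^b=0 .
\]
This sum has at most $L$ non-zero terms. Split them into minimal vanishing
subsums. The terms from the first class add up to $S_{g_1}(b)\ne0$. So one of
the subsums contains both a term with $\zeta\in U_M^2$ and a term whose index
$\zeta'$ comes from another class, say the $\nu$-th. In particular,
$\sigma_\nu=\sigma_1$. By Mann's theorem, the order of $(\zeta'/\zeta)^b$
divides $L!$, and hence divides $M$. Therefore
\begin{equation}\label{eq:link}
u_\nu^{\,b}=1,\qquad\text{where }\ u_\nu:=(w_\nu/w_1)^M=(\zeta'/\zeta)^M\in\bG .
\end{equation}

The same $\nu$ cannot arise from two of our vectors $b,b'$. Indeed, the lattice
generated by $b$ and $b'$ contains $D\bZ^2$, so \eqref{eq:link} for both vectors
would give $u_\nu^D=(1,1)$. The first and the $\nu$-th classes would then be
$(i+1)$-equivalent, contrary to the choice of $i$.

Consequently at most $n-1$ of the $4n$ vectors fail to be live. At least $3n+1$
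points of $B$ are live for $c$, and so $A$ detects $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Take $A$ from Theorem~\ref{th:chains} with $L=12N$. Let $f_1\ne f_2$ be integral
of weight at most $N$. Proposition~\ref{pr:vertex} attaches to $f_1-f_2$ a
non-zero integer-valued chain of norm at most $L$. Some $k\in A$ detects it, and
then $\widehat f_1(k)\ne\widehat f_2(k)$. This proves the second assertion.
Applying it with weight $2N$, we get $\tau(N)=O(N)$.

For the lower bound, fix a convex $N$-gon in $(0,1)^2$. Small independent
displacements of its vertices give distinct convex $N$-gons, parametrized by an
open subset of $\bR^{2N}$. If $A$ determines them, their Fourier coefficients
define a continuous injection of this open set into $\bC^{|A|}$. By invariance
of domain, $|A|\ge N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
Take the set from Theorem~\ref{th:chains} with $L=2N$, and add to it the points
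$(j,0)$ and $(0,j)$ for $1\le j\le N$. Suppose that two multisets have the same
power sums on the resulting set. For $z\in(\bC^*)^2$, let $c(0,z)$ be the
difference of their multiplicities at $z$, and put $c(\sigma,z)=0$ for
$\sigma\neq0$. For $k\in\bZ_{>0}^2$, the difference of the two power sums is
$k_1k_2F_c(k)$. Hence $c=0$, and the multisets agree off the coordinate axes.

Cancel this common part. By (V), the exponents $(j,0)$ show that the multisets
agree at the non-zero points of the first axis, provided that the difference
there has at most $N$ support points. In general the same conclusion follows
from Newton's identities, applied to the $N$ first coordinates of each multiset.
The exponents $(0,j)$ treat the second axis in the same way. All remaining
points lie at the origin.
\end{proof}

For Theorem~\ref{th:space} we replace \eqref{eq:B} by the hyperbolic cross
\[
H_d(m)=\{b\in\bZ_{>0}^d:\ b_1\cdots b_d\le m\},
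\qquad|H_d(m)|\le m(1+\log m)^{d-1}.
\]
Call $W\subset\bZ^d$ an \emph{$m$-test} if no sum
$\sum_{i=1}^{p}\alpha_i\zeta_i^b$, with $1\le p\le m$, distinct $\zeta_i\in\bG$
and non-zero $\alpha_i$, vanishes for all $b\in W$.

\begin{lemma}\label{lm:cross}
For positive integers $m$ and $J$, the set $H_d(Jm)$ contains $J$ pairwise
disjoint $m$-tests.
\end{lemma}

\begin{proof}
We use induction on $d$; the case $d=1$ is (V). For $b'\in H_{d-1}(m)$ put
$h(b')=\lfloor m/(b'_1\cdots b'_{d-1})\rfloor$. The sets
\[
W_i=\{(b',j):\ b'\in H_{d-1}(m),\ (i-1)h(b')<j\le i\,h(b')\},
\qquad1\le i\le J,
\]
are pairwise disjoint and lie in $H_d(Jm)$. We check that they are $m$-tests.

Given a sum with at most $m$ terms, group its terms by the last coordinate of
the base. Suppose that there are $h$ groups and that the smallest one has $m_1$
terms, so that $hm_1\le m$. By induction, $H_{d-1}(m_1)$ is an $m_1$-test. Hence
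the smallest group, regarded as a sum in the first $d-1$ variables, is non-zero
at some $b'\in H_{d-1}(m_1)$. On the line $\{(b',j):j\in\bZ\}$, the whole sum is
then a non-trivial combination of at most $h$ exponentials in $j$. Since
$h\le h(b')$, (V) shows that it does not vanish on any $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:space}]
Put
\[
L=2(d+1)!\,N,\qquad\rho=\dim(\Sigma\times\bG),\qquad K=\rho+5,\qquad B=H_d(KL).
\]
By Proposition~\ref{pr:vertex}, it suffices to detect all non-zero chains with
at most $L$ support points by a set of size at most $|B|$.

For $\Lambda\subset B$ and $1\le m\le L$, let $Y(m,\Lambda)$ be the variety of
tuples $(\alpha_i,\zeta_i)_{i=1}^m\in(\bC^*\times\bG)^m$ such that the $\zeta_i$
are distinct and
\[
\sum_i\alpha_i\zeta_i^b=0\qquad\text{for all }b\in B\setminus\Lambda .
\]
We claim that, if this variety is non-empty, then
\begin{equation}\label{eq:dim}
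\dim Y(m,\Lambda)\le\frac{4m|\Lambda|}{KL}.
\end{equation}
By Lemma~\ref{lm:cross}, $B$ contains $\lfloor KL/(2m)\rfloor\ge KL/(4m)$
disjoint $2m$-tests. One of them, say $W$, has at most $4m|\Lambda|/(KL)$ points
in $\Lambda$. Send a tuple to the values of its sum on $W\cap\Lambda$. If two
tuples have the same image, their sums agree on all of $W$. As $W$ is a
$2m$-test, the tuples differ only by a permutation. We have thus a regular map
$Y(m,\Lambda)\to\bC^{|W\cap\Lambda|}$ with finite fibres, which proves
\eqref{eq:dim}.

For each $\Lambda\subset B$ and all positive integers $m_1,\dots,m_n$ with sum
at most $L$, consider the family
\[
X=\prod_{\nu=1}^n\bigl(\Sigma\times\bG\times Y(m_\nu,\Lambda)\bigr),\qquad
c_x=\sum_{\nu=1}^n\sum_{i=1}^{m_\nu}
\alpha_{\nu i}\,\delta_{(\sigma_\nu,\,w_\nu\zeta_{\nu i})} .
\]
By \eqref{eq:dim}, $\dim X\le\rho n+4|\Lambda|/K$. There are finitely many such
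families. Let $A$ be the set which Proposition~\ref{pr:lift} provides for them
and for $B$.

Let $c\neq0$ have at most $L$ support points, and let $\Lambda$ be the set of
its live points in $B$. Put $(\sigma,z)$ and $(\sigma',z')$ in the same class of
$\supp c$ if $\sigma=\sigma'$ and $z/z'\in U^d$. Let $m_1,\dots,m_n$ be the
sizes of the classes, and choose a point $(\sigma_\nu,w_\nu)$ in each. By
Definition~\ref{def:live}, the sum attached to each class vanishes on
$B\setminus\Lambda$. Hence $c$ belongs to the family $X$ with these data.

The smallest class has size $m\le L/n$. By Lemma~\ref{lm:cross}, $B$ contains
$Kn$ disjoint $m$-tests. The sum attached to this class is non-zero somewhere on
each of them, so $|\Lambda|\ge Kn$. It follows that
\[
\dim X\le\frac{\rho+4}{K}\,|\Lambda|<|\Lambda| ,
\]
and therefore $A$ detects $c$.
\end{proof}

\section{Open problems}\label{s3}

\noindent
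{\bf 1.} For given $L$ and $A$, the conclusion of Theorem~\ref{th:chains} is a
first-order statement about the field $\bC$, and so it is decidable. A suitable
set can thus be found by exhaustive search, but its elements may be very large.

\begin{problem}
Can the polygons with at most $N$ vertices be determined by $O(N)$ explicit
frequencies, whose coordinates are bounded by a polynomial in $N$?
\end{problem}

\medskip
\noindent
{\bf 2.} We made no attempt to optimize the constant in
Theorem~\ref{th:plane}. It would be interesting to know whether $\tau(N)/N$ has
a limit.

\medskip
\noindent
{\bf 3.} The proof of Theorem~\ref{th:chains} uses integrality in
Proposition~\ref{pr:roots} and in Mann's theorem. It uses the dimension in
Lemma~\ref{lm:rows}, and in the fact that two non-parallel vectors generate a
subgroup of finite index in $\bZ^2$. We do not claim that
Theorem~\ref{th:space} is sharp for $d\ge2$.

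\begin{problem}
Do $O(N)$ frequencies suffice for complex combinations of $N$ triangles? Do they
suffice for unions of $N$ non-overlapping tetrahedra in $[0,1)^3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bri} M.~Brion, \emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem{Cou} D.~Courtney, \emph{Unions of arcs from Fourier partial sums},
arXiv:1002.0639.

\bibitem{DKP} B.~Diederichs, M.~N.~Kolountzakis and E.~Papageorgiou,
\emph{How many Fourier coefficients are needed?}, arXiv:2107.10348.

\bibitem{HS} J.~Heintz and C.-P.~Schnorr, \emph{Testing polynomials which are
easy to compute}, Proc. 12th ACM Symposium on Theory of Computing (1980),
262--272.

\bibitem{KS} M.~N.~Kolountzakis and E.~Spyridakis, \emph{Exponential polynomials
and identification of polygonal regions from Fourier samples},
arXiv:2409.01432.

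\bibitem{Man} H.~B.~Mann, \emph{On linear relations between roots of unity},
Mathematika \textbf{12} (1965), 107--117.

\bibitem{MVKW} P.~Milanfar, G.~C.~Verghese, W.~C.~Karl and A.~S.~Willsky,
\emph{Reconstructing polygons from moments with connections to array
processing}, IEEE Trans. Signal Process. \textbf{43} (1995), 432--443.

\bibitem{Rei} F.~Reimers, \emph{Separating invariants for two copies of the
natural $S_n$-action}, arXiv:1905.13608.

\bibitem{Sau} T.~Sauer, \emph{Prony's method in several variables: symbolic
solutions by universal interpolation}, J. Symbolic Comput. \textbf{84} (2018),
95--112.

\bibitem{SB} V.~N.~Strakhov and M.~A.~Brodsky, \emph{On the uniqueness of the
inverse logarithmic potential problem}, SIAM J. Appl. Math. \textbf{46} (1986),
324--344.

\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to Analytic and Probabilistic
Number Theory}, 3rd ed., Graduate Studies in Mathematics 163, Amer. Math. Soc.,
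2015.

\bibitem{WP} M.~Wischerhoff and G.~Plonka, \emph{Reconstruction of polygonal
shapes from sparse Fourier samples}, J. Comput. Appl. Math. \textbf{297} (2016),
117--131.

\end{thebibliography}

\end{document}
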